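\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\IC}{{\bf IC}}
\newcommand{\JC}{{\bf JC}}

\title[Log Discrepancies and the Image Conjecture]
{Vanishing Moments, Log Discrepancies and the Image Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

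\begin{document}

\begin{abstract}
We prove Zhao's {\it image} conjecture for the operators $\p_i-\p_i(q)$ in any number $n$ of variables, whenever $q$ has degree at least $n$ and a nonsingular leading form. The same holds for weighted leading forms whose weights have sum at most $1$, and the bound $1$ is optimal for every $n\ge3$. The proof rests on a criterion of Hilbert--Mumford type for vanishing moments, which is valid on every smooth affine variety. The Duistermaat--van der Kallen theorem and the two-variable case of the {\it Gaussian moments} conjecture follow from it in a few lines. We also prove the one-variable {\it image} conjecture over arbitrary commutative $\bQ$-algebras.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Background and Motivation}
Let $\cA$ be a commutative $\bQ$-algebra, $z=(z_1,\dots,z_n)$ and $\p_i=\p/\p z_i$. A polynomial $q\in\cA[z]$, which we call a {\it potential}, determines commuting differential operators and their image:
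\[
\Phi_i:=\p_i-\p_i(q)\quad(1\le i\le n),\qquad
\im_q:=\sum_{i=1}^n\Phi_i(\cA[z]).
\]
W.~Zhao \cite{Z1} proposed a conjecture on the images of commuting operators of order one with constant leading coefficients. When these coefficients lie in the ground field, he reduced it to the following statement.

\begin{conj}\label{IC} $(${\bf The Image Conjecture}$)$
If $f\in\cA[z]$ satisfies $f^m\in\im_q$ for all $m\ge1$, then for every $g\in\cA[z]$ we have $f^mg\in\im_q$ for $m\gg0$.
\end{conj}

Zhao showed that the Jacobian conjecture (\JC) is equivalent to special cases of the image conjecture (\IC). In 2026 L.~Alp\"oge announced a counterexample to the \JC\ in dimension three (see \cite{G}), so the \IC\ cannot hold for all potentials. Explicit counterexamples were given by C.~D.~Long \cite{L1}, for a quadratic form in three variables, and by A.~Dvorsky \cite{Dv}. Long \cite{L2} also showed that the related conjecture of O.~Mathieu \cite{Ma} fails for every nonabelian compact connected Lie group.

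Some statements of this kind are nevertheless true. J.~Duistermaat and W.~van der Kallen \cite{DK} proved Mathieu's conjecture for tori. M.~Wilson \cite{W} proved the Gaussian moments conjecture of \cite{DEZ} in two variables, which is the \IC\ for $\cA=\bC$ and $q=z_1z_2$. Special cases of the \IC\ in one variable were proved in \cite{EWZ} and \cite{EZ}.

It remains to explain what separates the true cases from the false ones. The problem of finding a suitable condition on $q$ was raised by A.~van den Essen \cite{E}. To our knowledge, the \IC\ has not been established for a general potential of any degree $d\ge3$ in $n\ge2$ variables. We show that for each $n$ it holds for the general potential of every degree $d\ge n$.

Give $z_i$ a rational weight $w_i$ with $0<w_i\le 1/2$, and set $|w|:=\sum_i w_i$. We call a potential $q$ over a field {\it nondegenerate of type $w$} if it has weighted degree $1$ and its weighted leading form $q_0$ has no critical point other than the origin over the algebraic closure.

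\begin{theo}\label{Main}
Let $K$ be a field of characteristic zero and let $q\in K[z]$ be nondegenerate of type $w$ with $|w|\le1$. Then the \IC\ holds for $q$. Unless $n=2$ and $w=(1/2,1/2)$, the only $f\in K[z]$ with $f^m\in\im_q$ for $m\gg0$ is $f=0$.

In particular, the \IC\ holds for every $q$ of degree $d\ge\max\{n,2\}$ with a nonsingular leading form.
\end{theo}

For every $n\ge3$ and $\delta>0$, the \IC\ fails for some nondegenerate potential with $|w|<1+\delta$ (Corollary \ref{Sharp}). The critical value $|w|=1$ is the Calabi--Yau condition on the weighted projective hypersurface $q_0=0$. For quadratic forms we have $|w|=n/2$, which accounts for the change between two and three Gaussian variables.

Theorem \ref{Main} comes from a result that needs no hypothesis on the potential. Let $X$ be a smooth irreducible complex affine variety of dimension $n\ge1$, and let $q\in\cO(X)$. Set
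\[
d_q:=d-dq\wedge,\qquad H(X,q):=\Omega^n(X)/d_q\Omega^{n-1}(X).
\]
For $X=\bC^n$, the map $g\mapsto[g\,dz]$ identifies $\bC[z]/\im_q$ with $H(X,q)$. A {\it divisorial valuation} is a valuation $v=\ord_E$ of $\bC(X)$, where $E$ is a prime divisor on a smooth variety birational to $X$. The {\it log discrepancy} of a nonzero rational $n$-form $\omega$ at $v$ is
\[
A_\omega(v):=1+\ord_E(\omega).
\]
As usual, $v(0)=\infty$.

\begin{theo}\label{Criterion}
Let $0\ne f\in\cO(X)$ and $\omega\in\Omega^n(X)$, and let $\varphi$ be a linear functional on $H(X,q)$. Assume that $\varphi[\omega]\ne0$ and that $\varphi[f^m\omega]=0$ for $m\gg0$. Then there is a divisorial valuation $v$ such that
\[
v(f)>0,\qquad v(q)\ge0,\qquad A_\omega(v)\le0 .
\]
\end{theo}

The valuation $v$ plays the role of the one-parameter subgroup in the Hilbert--Mumford criterion. Our last result removes all hypotheses in one variable.

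\begin{theo}\label{OneVar}
For $n=1$, Conjecture \ref{IC} holds for every commutative $\bQ$-algebra $\cA$ and every $q\in\cA[z]$.
\end{theo}

We prove Theorem \ref{Criterion} by finding a recurrence relation for the classes $[f^m\omega]$ and locating the roots of its lowest coefficient. The existence of such recurrences is classical (see \cite{LS}). Our way of locating the roots is a global version, with an exponential factor, of the arguments of M.~Kashiwara \cite{K} and B.~Lichtin \cite{Li} for $b$-functions. We treat the poles of $q$ with the filtration used in irregular Hodge theory (see \cite{Y}). Resolution of singularities was already the main tool of \cite{DK}.

\subsection{Arrangement}
In Section \ref{S2} we establish the recurrence (Theorem \ref{Rec}), deduce Theorem \ref{Criterion}, and recover the theorems of \cite{DK} and \cite{W}. In Subsection \ref{S3.1} we estimate the log discrepancies of $dz$ and prove Theorem \ref{Main}, together with versions for $\bQ$-algebras and for integrals over $\bR^n$. In Subsection \ref{S3.2} we extend Long's example to show that the bound on $|w|$ is optimal. In Section \ref{S4} we prove Theorem \ref{OneVar} and indicate the cases that our method leaves open.

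\section{\bf A Recurrence Relation for the Moments of a Regular Function}\label{S2}

Let $X$ and $q$ be as in the Introduction. Throughout, $\bN$ includes $0$. The main result of this section is the following.

\begin{theo}\label{Rec}
Let $f\in\cO(X)$ and $\omega\in\Omega^n(X)$ be nonzero. There are polynomials $b,a_1,\dots,a_r\in\bC[s]$ such that
\begin{equation}\label{Rec-e}
b(m)\,[f^m\omega]=\sum_{j=1}^r a_j(m)\,[f^{m+j}\omega]\quad\text{in }H(X,q)
\end{equation}
for all $m\in\bN$. Here $b(s)$ is a product, possibly empty, of factors
\[
v(f)\,s+A_\omega(v)+k,
\]
where $k\in\bN$ and $v$ is a divisorial valuation with $v(f)>0$ and $v(q)\ge0$.
\end{theo}

If $f$ is constant, we may take $b=1$ and $a_1=1/f$. So we assume that $f$ is not constant.

\subsection{A Logarithmic de Rham Complex}
Let $U\subset X$ be the open set $f\ne0$, and let $\overline X$ be a projective closure of $X$. By Hironaka's theorem there is a birational morphism $\overline Y\to\overline X$ from a smooth projective variety with the following properties. It is an isomorphism over $U$, the complement $\overline Y\setminus U$ is a simple normal crossing divisor, and $f$ and $q$ extend to morphisms $\overline Y\to\bP^1$. We fix the following notation.

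\begin{enumerate}
\item $Y\subset\overline Y$ is the open set $f\neq\infty$, so that $f:Y\to\bC$ is proper. We put $D:=Y\setminus U$.
\item $Z$ is the divisor of zeros of $f$ on $Y$, and $P$ is the divisor of poles of $q$ on $Y$. Both are taken with multiplicities, and both are supported on $D$.
\item $Y_0\subset Y$ is the preimage of $X$, and $\pi:Y_0\to X$ is the induced proper birational morphism. Note that $P$ does not meet $Y_0$.
\end{enumerate}

Let $s$ be an indeterminate. For a divisor $\Delta$ supported on $D$, define a complex of sheaves $\cK(\Delta)$ on $Y$ by
\[
\cK^j(\Delta):=\Omega_Y^j(\log D)(\Delta)(*P)[s],\qquad
\nabla:=d+s\,\frac{df}f\wedge{}-dq\wedge .
\]
Here $(*P)$ means that poles of any order along $P$ are allowed. The formula
\[
t\big(c(s)\eta\big):=c(s+1)f\eta\qquad(c\in\bC[s],\ \eta\text{ a form})
\]
defines an operator $t$ that commutes with $\nabla$ and maps $\cK(\Delta)$ bijectively onto its subcomplex $\cK(\Delta-Z)$. Hence the algebra
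\[
R:=\bC\langle s,t\rangle/\big(ts-(s+1)t\big)
\]
acts on $\cK(\Delta)$. We have $tR=Rt$. The filtration by degree in $s$ gives $\gr R=\bC[s,t]$, so $R$ is Noetherian.

Let $E$ run through the components of $D$, and set
\[
\Delta_\omega:=-\sum_E A_\omega(\ord_E)\,E,\qquad
\cK:=\cK(\Delta_\omega),\qquad \Lambda:=\bH^n(Y,\cK).
\]
By the choice of $\Delta_\omega$, the form $\omega$ is a global section of the top term $\cK^n$. It therefore defines a class $\bar\omega$ in the $R$-module $\Lambda$.

\begin{lemma}\label{L-finite}
$\Lambda$ is a finitely generated $R$-module.
\end{lemma}

\begin{proof}
The complex $\cK$ is the increasing union of the $R$-stable subcomplexes $\cK_l$ $(l\ge0)$ given by
\[
\cK_l^j:=\Omega_Y^j(\log D)\big(\Delta_\omega+(l+j)P\big)[s].
\]
The operators $d$ and $s\,df/f\wedge$ preserve the order of the pole of a logarithmic form. Hence the differential of $\cK_l/\cK_{l-1}$ is $-dq\wedge$. Near a point of $P$, the function $1/q$ is a unit times a nonconstant monomial in local equations of the components of $D$. So $dq/q$ has a nonzero residue there, and $dq$ is a section of $\Omega^1_Y(\log D)(P)$ that vanishes nowhere on $P$. Thus $\cK_l/\cK_{l-1}$ is the Koszul complex of a nowhere vanishing section, twisted by a line bundle, and it is exact. It follows that $\Lambda=\bH^n(Y,\cK_0)$.

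Let $G_k\cK_0^j$ consist of the sections of degree at most $k+j$ in $s$. The $G_k$ are subcomplexes that exhaust $\cK_0$ and vanish for $k<-n$. We have $tG_k\subset G_k$ and $sG_k\subset G_{k+1}$. The associated graded complex consists of coherent $\cO_Y[s]$-modules, its differential $s\,df/f\wedge$ is $\cO_Y[s]$-linear, and $t$ acts on it as multiplication by $f$. Since $f:Y\to\bC$ is proper, $\bH^n(Y,\gr\cK_0)$ is a finitely generated $\bC[s,t]$-module.

Filter $\Lambda$ by the images of the groups $\bH^n(Y,G_k)$. This filtration is exhaustive and bounded below. Its $k$-th graded piece is a quotient of the cokernel of $\bH^n(Y,G_{k-1})\to\bH^n(Y,G_k)$, and this cokernel embeds in $\bH^n(Y,\gr_k\cK_0)$. Hence the $\bC[s,t]$-module $\gr\Lambda$ is a subquotient of $\bH^n(Y,\gr\cK_0)$. So $\gr\Lambda$ is finitely generated, and the lemma follows.
\end{proof}

\begin{lemma}\label{L-b}
Let $S$ be the set of valuations $\ord_E$, where $E$ is a component of $Z$ that is not a component of $P$. Set
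\[
b_0(s):=\prod_{v\in S}\ \prod_{k=0}^{v(f)-1}\big(v(f)\,s+A_\omega(v)+k\big).
\]
Then $b_0(s)\Lambda\subset t\Lambda$.
\end{lemma}

\begin{proof}
Let $E$ be a component of $Z$ and $v=\ord_E$. Let $\Delta$ be a divisor supported on $D$ in which $E$ has coefficient $-e$, and put $\mathcal Q:=\cK(\Delta)/\cK(\Delta-E)$. If $E$ is a component of $P$, then $\mathcal Q=0$. Suppose that it is not.

Choose local coordinates adapted to $D$ in which $E$ is given by $x=0$, and let $\iota$ be the contraction with $x\p_x$. The restriction of $x\p_x$ to $E$, as a section of the logarithmic tangent bundle, is independent of the coordinates. So $\iota$ induces a globally defined operator of degree $-1$ on $\mathcal Q$. By Cartan's formula,
\[
\iota\nabla+\nabla\iota=\operatorname{Lie}_{x\p_x}+\,s\,\frac{x\p_xf}{f}-x\p_xq .
\]
On $\mathcal Q$ the three terms on the right act as $e$, $v(f)s$ and $0$, respectively. The last term acts as $0$ because $q$ has no pole along $E$. Hence multiplication by $v(f)s+e$ is homotopic to zero on $\mathcal Q$, and it annihilates $\bH^*(Y,\mathcal Q)$.

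Now pass from $\Delta_\omega$ to $\Delta_\omega-Z$ by subtracting one prime divisor at a time. For a given $E$, the values of $e$ that occur are $A_\omega(v)+k$ with $0\le k<v(f)$. By the long exact sequences, $b_0(s)$ annihilates $\bH^n(Y,\cK/t\cK)$. Therefore $b_0(s)\Lambda$ lies in the image of $\bH^n(Y,t\cK)$, which is $t\Lambda$.
\end{proof}

We also need the following standard fact.

\begin{lemma}\label{L-inj}
The map $\pi^*:H(X,q)\to\bH^n\big(Y_0,(\Omega^\bullet_{Y_0},d_q)\big)$ is injective.
\end{lemma}

\begin{proof}
We use direct images of $\mathcal D$-modules (see \cite[\S\S1.7, 2.7]{HTT}). Since $\pi$ is a proper morphism between smooth varieties of the same dimension, the pull-back of forms and the trace give morphisms $\cO_X\to\pi_+\cO_{Y_0}\to\cO_X$. Their composite is a scalar, and restriction to $U$ shows that this scalar is $1$. Tensor with the connection $(\cO_X,d_q)$, apply the projection formula, and take de Rham hypercohomology. Since $X$ is affine, this gives a left inverse of $\pi^*$.
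\end{proof}

\begin{proof}[Proof of Theorem \ref{Rec}]
By Lemma \ref{L-finite}, the $R$-module $\Lambda/tR\bar\omega$ is Noetherian. The kernels of the powers of $t$ on it form an ascending chain of submodules. Choose $N\ge1$ such that $t^N$ and $t^{N+1}$ have the same kernel. If $\lambda\in\Lambda$ and $t^N\lambda\in R\bar\omega$, then $t^{N+1}\lambda\in tR\bar\omega$, and hence $t^N\lambda\in tR\bar\omega$. Thus
\begin{equation}\label{AR}
t^N\Lambda\cap R\bar\omega\subset tR\bar\omega .
\end{equation}

Set $b(s):=b_0(s)b_0(s+1)\cdots b_0(s+N-1)$. Its factors have the required form. Since $b_0(s+i)t^i=t^ib_0(s)$, Lemma \ref{L-b} gives $b(s)\Lambda\subset t^N\Lambda$. By Eq.\,(\ref{AR}) there are polynomials $a_j\in\bC[s]$ with
\begin{equation}\label{Rel}
b(s)\bar\omega=\sum_{j=1}^ra_j(s)\,t^j\bar\omega .
\end{equation}

The form $\pi^*\omega$ is regular on $Y_0$, so $\Delta_\omega\le-D$ on $Y_0$. Consequently $\cK^j|_{Y_0}\subset\Omega^j_{Y_0}[s]$. For each $m\in\bN$, the rule $c(s)\eta\mapsto c(m)f^m\eta$ is then a morphism of complexes $\cK|_{Y_0}\to(\Omega^\bullet_{Y_0},d_q)$. The induced map on $\Lambda$ sends $c(s)t^j\bar\omega$ to $c(m)\,\pi^*[f^{m+j}\omega]$. Applying it to Eq.\,(\ref{Rel}) and using Lemma \ref{L-inj}, we obtain Eq.\,(\ref{Rec-e}).
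\end{proof}

\subsection{The Valuative Criterion}

\begin{proof}[Proof of Theorem \ref{Criterion}]
Let $m\ge0$ be the largest integer such that $\varphi[f^m\omega]\ne0$. Applying $\varphi$ to Eq.\,(\ref{Rec-e}) gives $b(m)=0$. Hence there are $k\in\bN$ and a divisorial valuation $v$, with $v(f)>0$ and $v(q)\ge0$, such that $A_\omega(v)=-m\,v(f)-k\le0$.
\end{proof}

To apply the criterion we use three standard properties of log discrepancies (see, for example, \cite[\S5]{JM}).

\begin{enumerate}
\item[$({\bf P_1})$] If $v$ has a center on a smooth variety on which $\omega$ is regular, then $A_\omega(v)\ge1$.
\item[$({\bf P_2})$] Suppose that $v$ has center $T$ on a smooth variety. Near the generic point of $T$, let $\eta$ generate $\Omega^n$, and let $x_1,\dots,x_k$ be part of a coordinate system and vanish on $T$. Then $A_\eta(v)\ge\sum_i v(x_i)$. Equality holds only if $T$ is a component of $x_1=\dots=x_k=0$ and $v$ is monomial in $x_1,\dots,x_k$.
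\item[$({\bf P_3})$] If $\tilde v$ lies over $v$ in a finite field extension, with ramification index $e$, then $A_\omega(\tilde v)=eA_\omega(v)$.
\end{enumerate}

Let $\omega_0:=dz/(z_1\cdots z_n)$. By $({\bf P_1})$ and $({\bf P_2})$ on $(\bP^1)^n$, we have $A_{\omega_0}(v)\ge0$ for all $v$, with equality only if $v$ is monomial in $z$. This gives short proofs of two known theorems.

\begin{corol}[Duistermaat and van der Kallen]
Let $f\neq0$ be a complex Laurent polynomial such that $f^m$ has zero constant term for $m\gg0$. Then the exponents of $f$ lie in an open half-space bounded by a hyperplane through the origin.
\end{corol}

\begin{proof}
Apply Theorem \ref{Criterion} with $X=(\bC^*)^n$, $q=0$ and $\omega=\omega_0$, where $\varphi[g\omega_0]$ is the constant term of $g$. We obtain a monomial valuation $v$ with $v(f)>0$.
\end{proof}

Next consider $q=xy\in\bC[x,y]$. Define a linear functional $\varepsilon$ by
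\begin{equation}\label{eps}
\varepsilon(x^ay^b):=\begin{cases}b!&\text{if }a=b,\\0&\text{otherwise.}\end{cases}
\end{equation}
It vanishes on the images of $\p_x-y$ and $\p_y-x$. Modulo these images we have $x^ay^{b+1}\equiv ax^{a-1}y^b$ and $x^{a+1}\equiv0$, so $g\equiv\varepsilon(g)$ for every $g$. Hence $\im_{xy}=\ker\varepsilon$.

\begin{corol}[Wilson]\label{Gauss}
Let $0\ne f\in\bC[x,y]$ satisfy $f^m\in\im_{xy}$ for $m\gg0$. Then either $a>b$ for all monomials $x^ay^b$ of $f$, or $a<b$ for all of them. In particular, for every $g$ we have $f^mg\in\im_{xy}$ for $m\gg0$.
\end{corol}

\begin{proof}
Theorem \ref{Criterion}, applied to $\omega=dx\wedge dy$, gives a valuation $v$ with $v(f)>0$, $v(xy)\ge0$ and $A_{\omega_0}(v)+v(xy)\le0$. Hence $v$ is monomial and $v(x)=-v(y)\ne0$.
\end{proof}

\section{\bf The Image Conjecture for Nondegenerate Potentials}\label{S3}

\subsection{Potentials with $|w|\le1$}\label{S3.1}
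Let $q\in\bC[z]$ be nondegenerate of type $w$, with leading form $q_0$. Write $w_i=W_i/d$ with positive integers $W_i$ and $d$, and put $W:=\sum_iW_i$. In this subsection, $\deg$ denotes the degree for which $\deg z_i=W_i$.

\begin{lemma}\label{L-one}
$1\notin\im_q$.
\end{lemma}

\begin{proof}
Suppose that $1=\sum_i\Phi_ig_i$, and choose the $g_i$ so that the positive integer $e:=\max_i(\deg g_i+d-W_i)$ is minimal. Let $\bar g_i$ be the part of $g_i$ of degree $e-d+W_i$. The terms of degree $e$ give $\sum_i\bar g_i\,\p_iq_0=0$. The $\p_iq_0$ form a regular sequence, so $\bar g_i=\sum_jc_{ij}\,\p_jq_0$ with homogeneous $c_{ij}=-c_{ji}$. Since the $\Phi_i$ commute, replacing each $g_i$ by $g_i+\sum_j\Phi_jc_{ij}$ does not change $\sum_i\Phi_ig_i$. This replacement lowers $e$, which is a contradiction.
\end{proof}

\begin{lemma}\label{L-disc}
Assume $|w|\le1$. Let $v$ be a divisorial valuation of $\bC(z)$ with $v(q)\ge0$ and $A_{dz}(v)\le0$. Then $|w|=1$. If moreover $n\ge3$, then $v(f)\le0$ for every nonzero $f\in\bC[z]$.
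\end{lemma}

\begin{proof}
By $({\bf P_1})$, some $v(z_i)$ is negative. Renumber the variables so that $v(z_n)/W_n$ is the least of the numbers $v(z_i)/W_i$. Set
\[
x_0:=z_n^{-1/W_n},\qquad x_i:=z_ix_0^{W_i}\quad(1\le i<n),
\]
and write $x'=(x_1,\dots,x_{n-1})$. Let $\tilde v$ be a divisorial valuation of $\bC(x_0,x')$ over $v$. Then $\tilde v(x_0)>0$ and $\tilde v(x_i)\ge0$, so $\tilde v$ has a center $T$ in the affine space with coordinates $(x_0,x')$. We have
\[
dz=\pm W_n\,x_0^{-W-1}dx,\qquad q=x_0^{-d}Q(x_0,x'),
\]
where $dx=dx_0\wedge\dots\wedge dx_{n-1}$ and $Q$ is a polynomial with $Q(0,x')=q_0(x',1)$. Since $\tilde v(q)\ge0$, both $x_0$ and $Q$ vanish on $T$.

By Euler's identity, a singular zero of $q_0(x',1)$ would give a nonzero critical point of $q_0$. Hence $x_0$ and $Q$ are part of a coordinate system along $T$. By $({\bf P_2})$,
\begin{align*}
A_{dz}(\tilde v)&=A_{dx}(\tilde v)-(W+1)\,\tilde v(x_0)\\
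&\ge\tilde v(Q)-W\,\tilde v(x_0)
=\tilde v(q)+(d-W)\,\tilde v(x_0)\ge0 .
\end{align*}
By $({\bf P_3})$ the left side is at most $0$. Therefore $W=d$ and $\tilde v(q)=0$. Moreover, $T$ is a component of $x_0=Q=0$, and $\tilde v$ is monomial in $x_0$ and $Q$. In particular, the residue class of $q=Q/x_0^d$ is transcendental over $\bC(T)$.

Now let $n\ge3$. Then $q_0$ is irreducible, since two nonconstant factors would vanish together on a set of dimension at least $n-2$. The weighted cone over $\{(x',1):(0,x')\in T\}$ has dimension $n-1$, so it is dense in the hypersurface $q_0=0$. Hence a homogeneous polynomial $g$ for which $g(x',1)$ vanishes on $T$ is divisible by $q_0$.

Let $C$ be a graded vector space complement of the ideal $(q_0)$ in $\bC[z]$. By induction on the degree, any $f\ne0$ can be written as $\sum_kf_kq^k$ with $f_k\in C$. Put $e:=\max_k\deg f_k\ge0$. Each $x_0^ef_k$ is a polynomial in $(x_0,x')$, and by the preceding paragraph at least one of them is nonzero on $T$. As the residue class of $q$ is transcendental over $\bC(T)$, we get $\tilde v(x_0^ef)=0$. Thus $\tilde v(f)=-e\,\tilde v(x_0)\le0$.
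\end{proof}

We can now prove a stronger form of Theorem \ref{Main} over $\bC$, which uses only one linear functional.

\begin{theo}\label{Single}
Assume $|w|\le1$. Let $\varphi$ be a linear functional on $\bC[z]$ with $\varphi(\im_q)=0$ and $\varphi(1)\ne0$. Let $f\in\bC[z]$ satisfy $\varphi(f^m)=0$ for $m\gg0$.

$(a)$ If $n=2$ and $w=(1/2,1/2)$, then for every $g\in\bC[z]$ we have $f^mg\in\im_q$ for $m\gg0$.

$(b)$ In all other cases, $f=0$.
\end{theo}

\begin{proof}
$(a)$ After an affine change of variables, $q$ is $xy$ plus a constant. Then $\im_q$ has codimension one, so it equals $\ker\varphi$, and Corollary \ref{Gauss} applies.

$(b)$ Suppose $f\ne0$. Theorem \ref{Criterion} gives a valuation $v$ with $v(f)>0$, $v(q)\ge0$ and $A_{dz}(v)\le0$. By Lemma \ref{L-disc} we have $|w|=1$ and $n\le2$. Since all $w_i\le1/2$, this is the case treated in $(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
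Membership in $\im_q$ amounts to the solvability of a system of linear equations, so it is not affected by field extensions. The coefficients of $q$, $f$ and $g$ generate a subfield of $K$ that embeds in $\bC$. Hence we may assume $K=\bC$. By Lemma \ref{L-one} there is a functional $\varphi$ as in Theorem \ref{Single}, and that theorem gives the result. For the last assertion, take all $w_i=1/d$.
\end{proof}

In the next two corollaries we assume $|w|\le1$ and exclude the case $n=2$, $w=(1/2,1/2)$.

\begin{corol}
Let $\cA$ be a commutative $\bQ$-algebra. Let $q\in\cA[z]$ be nondegenerate of type $w$ over the residue field of every prime ideal of $\cA$. If $f^m\in\im_q$ for $m\gg0$, then $f$ is nilpotent. In particular, the \IC\ holds for $q$.
\end{corol}

\begin{proof}
By Theorem \ref{Main}, the coefficients of $f$ lie in every prime ideal.
\end{proof}

The second corollary gives cases of Zhao's integral conjecture \cite{Z2} in every dimension. It applies, for instance, to $q=\sum_iz_i^d$ with $d$ even and $d\ge\max\{n,4\}$.

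\begin{corol}
Let $q\in\bR[z]$ be nondegenerate of type $w$, with $q_0>0$ on $\bR^n\setminus\{0\}$. If $f\in\bC[z]$ and $\int_{\bR^n}f^me^{-q}\,dz=0$ for $m\gg0$, then $f=0$.
\end{corol}

\begin{proof}
The functional $\varphi(g)=\int_{\bR^n}ge^{-q}\,dz$ vanishes on $\im_q$ by integration by parts, and $\varphi(1)>0$. Apply Theorem \ref{Single}.
\end{proof}

\subsection{Optimality of the Bound}\label{S3.2}
For $p=z_3^2/2$, the following example is due to Long \cite{L1}.

\begin{theo}\label{Susp}
Let $n\ge3$, and write $x=z_1$, $y=z_2$ and $z'=(z_3,\dots,z_n)$. Let $p\in\bC[z']$ satisfy $1\notin\im_p$, and set $q:=xy+p(z')$ and
\[
f:=(1+x)\Big(y+\frac{p(z')-p\big((1+x)z_3,z_4,\dots,z_n\big)}{x}\Big).
\]
Then $f^m\in\im_q$ and $xf^m\notin\im_q$ for all $m\ge1$.
\end{theo}

\begin{proof}
Extend the functional in Eq.\,(\ref{eps}) to a $\bC[z']$-linear map $\varepsilon:\bC[z]\to\bC[z']$. It commutes with $\Phi_3,\dots,\Phi_n$. By the remarks after Eq.\,(\ref{eps}), a polynomial $g$ lies in $\im_q$ if and only if $\varepsilon(g)\in\im_p$.

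Let $\tau$ be a formal variable and $\lambda:=1/(1-\tau)$. We write $[x^b]$ for the coefficient of $x^b$. Every power series $G(x)$ satisfies
\[
\sum_{b\ge0}\tau^b\,[x^b]\big((1+x)^bG(x)\big)=\lambda\,G(\tau\lambda).
\]
Indeed, for $G=x^j$ this is the identity $\sum_b\binom bj\tau^b=\tau^j/(1-\tau)^{j+1}$.

Write $f=(1+x)y+B(x,z')$. At $x=\tau\lambda$ we have $1+x=\lambda$, so
\[
\tau B(\tau\lambda,z')=p(z')-p(\lambda z_3,z_4,\dots,z_n)=:\psi .
\]
For $k=0,1$ we obtain
\[
\sum_{m\ge0}\frac{\tau^m}{m!}\,\varepsilon(x^kf^m)
=\sum_{b\ge0}\tau^b\,[x^b]\big((1+x)^bx^ke^{\tau B}\big)
=(\tau\lambda)^k\,\lambda e^{\psi}.
\]
Direct differentiation gives $\frac{d}{d\lambda}(\lambda e^\psi)=\Phi_3(z_3e^\psi)$, and $\lambda e^\psi=1$ at $\tau=0$. Hence every coefficient of the power series $\lambda e^\psi-1$ in $\tau$ lies in $\im_p$. For $m\ge1$ it follows that $\varepsilon(f^m)\equiv0$ and $\varepsilon(xf^m)\equiv m!$ modulo $\im_p$.
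\end{proof}

\begin{corol}\label{Sharp}
For every $n\ge3$ and $\delta>0$, the \IC\ fails for some nondegenerate $q\in\bC[z]$ with $|w|<1+\delta$.
\end{corol}

\begin{proof}
Take $p=z_3^d+\dots+z_n^d$ with $d$ large. Then $1\notin\im_p$ by Lemma \ref{L-one}, and $z_1z_2+p$ is nondegenerate with $|w|=1+(n-2)/d$.
\end{proof}

\section{\bf The Image Conjecture in One Variable}\label{S4}

In this section $n=1$, and $\cA$ is an arbitrary commutative $\bQ$-algebra. Write
\[
\Phi=\p-h,\qquad h=\p(q)=a+h_1z+\dots+h_dz^d .
\]
Fix $f=c_0+c_1z+\dots+c_ez^e$ with $f^m\in\im_q$ for all $m\ge1$. Consider the ideals $I:=(c_0,\dots,c_e)$ and $J:=(h_1,\dots,h_d)$ of $\cA$.

Over the residue field of a prime ideal that does not contain $J$, the potential $q$ has degree at least $2$. By Theorem \ref{Main}, such a prime ideal contains $I$. Hence the finitely generated ideal $IJ$ is nilpotent. Fix $N\ge1$ with $I^NJ^N=0$, and set
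\[
M:=I^N,\qquad \cB:=(\cA/J^N)[a^{-1}].
\]
Let $\cA_0$ and $\mathfrak k$ be the image and the kernel of the natural map $\cA\to\cB$.

\begin{lemma}\label{L-div}
Fix $l\in\bN$. For $m\gg0$ and all $j$, the coefficient of $z^j$ in $f^m$ lies in $a^{j+l}\cA+\mathfrak k$.
\end{lemma}

\begin{proof}
Let $L$ be the linear functional on polynomials in $u$ with $L(u^j)=j!$. For $m\ge1$, define a homogeneous polynomial of degree $m$ by
\[
\mu_m(Y_0,\dots,Y_e):=L\big((Y_0+Y_1u+\dots+Y_eu^e)^m\big)\in\bQ[Y].
\]
The origin is the only common complex zero of the $\mu_m$. This is the one-variable case of the factorial conjecture, proved in \cite{EWZ}. It also follows from Corollary \ref{Gauss}, because $L(F(u))=\varepsilon(F(xy))$. By the Nullstellensatz there is an $r\ge1$ such that every monomial of degree $r$ in $Y$ has the form
\begin{equation}\label{Null}
\sum_{m=1}^rP_m(Y)\,\mu_m(Y),\qquad P_m\in\bQ[Y],\quad\deg P_m<r .
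\end{equation}

Put $y_i:=c_i/a^i\in\cB$. Let $\ell:\cA[z]\to\cB$ be the $\cA$-linear map with $\ell(z^j)=j!/a^j$. Then $\ell(f^m)=\mu_m(y)$, and $\ell((\p-a)g)=-a\,g(0)$ for every $g\in\cA[z]$. Since $f^m\in\im_q$, we get
\[
\mu_m(y)=a\alpha_m+\nu_m,\qquad\alpha_m\in\cA_0,\quad\nu_m\in J\cB .
\]
The $\nu_m$ are nilpotent, so $\cA_1:=\cA_0[\nu_1,\dots,\nu_r]$ is a finite $\cA_0$-module. By Eq.\,(\ref{Null}), $\cA_2:=\cA_1[y_0,\dots,y_e]$ is a finite $\cA_1$-module, and each $y_i$ is nilpotent modulo $a\cA_2$.

Since $\cB=\cA_0[a^{-1}]$, there is a $k$ with $a^k\cA_2\subset\cA_0$. For $m\gg0$, every monomial of degree $m$ in $y$ therefore lies in $a^{l+k}\cA_2\subset a^l\cA_0$. The image in $\cB$ of the coefficient of $z^j$ in $f^m$ is $a^j$ times a sum of such monomials.
\end{proof}

Let $M_0$ be the set of elements of $M$ that are annihilated by a power of $a$. For $l\in\bN$, set
\[
V_l:=\Big\{\sum_jb_jz^j\in\cA[z]\ \Big|\ b_j\in a^{j+l}M\text{ for all }j\Big\}.
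\]

\begin{lemma}\label{L-solve}
$M_0[z]+V_{N(d+1)}\subset\im_q$.
\end{lemma}

\begin{proof}
Let $\int$ denote the antiderivative with zero constant term, so that $\Phi\circ\int=1-h\int$. Each element of $M_0$ is annihilated by a power of the ideal $a\cA+J$. Hence the operator $h\int$ is locally nilpotent on $M_0[z]$, and $M_0[z]\subset\im_q$.

For $b\in M$ and $l\ge1$ we have
\[
a^{j+l}b\,z^j=-(\p-a)\sum_{i=0}^j\frac{j!}{i!}\,a^{i+l-1}b\,z^i .
\]
Thus $V_l\subset(\p-a)V_{l-1}$. For $l\ge d+1$ we also have $(h-a)V_{l-1}\subset JV_{l-d-1}$, so that $V_l\subset\im_q+JV_{l-d-1}$. Since $\im_q$ is an $\cA$-module, we may apply this inclusion $N$ times. We get $V_{N(d+1)}\subset\im_q+J^NV_0$, and $J^NV_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OneVar}]
Let $g\in\cA[z]$. Then $f^Ng\in M[z]$. Choose $k\in\bN$ with $\deg(f^Ng)\le k$, and apply Lemma \ref{L-div} with $l=N(d+1)+k$. Each element of $\mathfrak k$ is multiplied into $J^N$ by a power of $a$, so $\mathfrak kM\subset M_0$. For $m\gg0$ we therefore have
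\[
f^m\cdot f^Ng\in V_{N(d+1)}+M_0[z].
\]
By Lemma \ref{L-solve}, $f^{m+N}g\in\im_q$.
\end{proof}

An elementary example shows that some hypothesis on $q$ is needed as soon as $n=2$.

\begin{exam}
Let $q=x^2y\in\bC[x,y]$. Then $1=2\Phi_2(y)-\Phi_1(x)\in\im_q$. The functional that sends $x^{2b+1}y^b$ to $b!$ and all other monomials to $0$ vanishes on $\im_q$, so $x\notin\im_q$. Hence the \IC\ fails for $f=1$ and $g=x$.
\end{exam}

We end with two limitations of the method. First, it gives no information on the \JC\ in the plane. If $q$ and $g$ have Jacobian $1$ in $\bC[x,y]$, then $1=\Phi_2(\p_xg)-\Phi_1(\p_yg)\in\im_q$, so the hypothesis $\varphi[dx\wedge dy]\ne0$ of Theorem \ref{Criterion} cannot be met. Second, we do not claim that the \IC\ fails for every nondegenerate potential with $|w|>1$. The general cubic in four variables and the potential $z_1^2+z_2^3+z_3^5$ are among the simplest cases that our results do not decide.

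\end{document}
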